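\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\fpgl{\mathfrak{pgl}}
\newcommand\tH{\widetilde{H}}
\newcommand\oH{\overline{H}}
\newcommand\wK{\widehat{K}}
\newcommand\wX{\widehat{X}}
\newcommand\ad{{\rm ad}}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\M{{\rm M}}
\newcommand\PGL{{\rm PGL}}

\title{Homogeneous projective bundles and minimal groups of lifts}
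\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Brion describes the translation-invariant projective
bundles on an abelian variety by anti-affine extensions and
projective representations of their kernels. We give a short proof,
valid for every rank and characteristic, which needs neither the
general representability of automorphism functors nor the
affinization theorem. The extension is obtained as a minimal group
of lifts of the translations. We also deduce the classification of
irreducible bundles by Heisenberg groups, and the criterion for a
homogeneous bundle to come from a vector bundle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A bundle on an abelian variety $X$ is called homogeneous when every
translation of $X$ lifts to it. Homogeneous vector bundles were
described by Miyanishi and Mukai (see \cite{Mi73, Muk78}), and
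homogeneous projective bundles by Brion. The main theorem of
\cite{Br13}, Theorem 2.1 there, writes each of the latter uniquely
as $G \times^H \bP^{n-1}$, where $G$ is an extension of $X$ by a
subgroup scheme $H \subset \PGL_n$ and $\cO(G) = k$. It also
determines the automorphisms, the homogeneous sub-bundles and the
decompositions of such a bundle.

\medskip

The proof in \cite{Br13} quotes three results on principal bundles,
namely Theorem 3.1 and Propositions 2.8 and 3.6 of \cite{Br12}.
These rest on two general theorems. The first is the
representability of the functor of equivariant automorphisms of a
torsor (see \cite[Thm.~4.2]{Br11}). The second is the affinization
theorem of Rosenlicht and Demazure--Gabriel (see
\cite[III.3.8]{DG70}), which supplies the group $G$ together with
its smoothness, connectedness and commutativity. The later treatment
of homogeneous vector bundles in \cite[Sec.~2]{Br20} uses versions
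of the same two theorems.

\medskip

In Section \ref{sec:str}, we prove the whole structure theorem
without either of them (Theorem \ref{thm:str}). Since the bundle is
homogeneous, the lifts of translations form a closed subscheme of a
vector bundle over $X$, and hence an algebraic group. We take for
$G$ any subgroup that maps onto $X$ and is minimal with this
property. The reduced neutral component of $G$ still maps onto $X$,
and so does the kernel of any linear representation of $G$. By
minimality, $G$ is smooth and connected, and $\cO(G) = k$. The rest
of the theorem is then read off the fiber at the origin. In
particular, we need no classification of torsors under parabolic or
Levi subgroups.

\medskip

Section \ref{sec:irr}, which is not needed for that proof, derives
two further results of \cite{Br13} under their original assumption
that the characteristic does not divide $n$. These are the
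classification of irreducible bundles (Proposition \ref{prop:irr})
and the characterization of projectivizations of vector bundles
(Theorem \ref{thm:obs}). The arguments do not use the decomposition
of $H$ into its unipotent and diagonalizable parts.

\medskip

Several ideas come from earlier work. Studying a homogeneous bundle
through its group of lifts goes back to \cite{Mi73}. The closest
result to ours is \cite[Prop.~2.2]{Br12}, of which an equivalent
form is attributed there to an unpublished preprint of Mehta and
Nori. It says that the subgroup given by the affinization theorem is
the smallest one that maps onto $X$. We argue in the opposite
direction, starting from minimality, and we borrow from that proof
the two arguments with quotient groups that appear in Proposition
\ref{prop:min}. Brambila-Paz and Rittatore show in \cite{BR10} that
the endomorphisms of a homogeneous vector bundle which cover
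translations form a vector bundle. They deduce this from the
existence of the group of lifts, whereas we use such a vector bundle
to construct the group. The rigidity argument for centrality is
classical, and the theta group techniques of Section \ref{sec:irr}
are Mumford's (see \cite{Mum66}).

\bigskip

\noindent
{\bf Notation and conventions}.
We work over an algebraically closed field $k$ of characteristic
$p \geq 0$. An \emph{algebraic group} is a group scheme of finite
type, possibly non-reduced, and a \emph{subgroup} is a closed
subgroup scheme. A homomorphism is \emph{faithful} if its
scheme-theoretic kernel is trivial. An algebraic group $G$ is
\emph{anti-affine} if $\cO(G) = k$; every morphism from $G$ to an
affine scheme is then constant. We fix an abelian variety $X$, with
dual $\wX$, translations $T_x$, and $d$-torsion subgroups $X_d$.
We write $\bP(V)$ for the space of lines in a vector space $V$.

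\section{Structure of homogeneous bundles}
\label{sec:str}

\subsection{Generalities on groups and bundles}
\label{subsec:gen}

Besides faithfully flat descent, we use the following textbook
facts.

\begin{itemize}
\item[(a)] The quotient of an algebraic group $G$ by a normal
subgroup $N$ exists, the map $G \to G/N$ is an $N$-torsor, and $G/N$
is affine if $G$ is. A homomorphism $G \to G'$ with kernel $N$
identifies $G/N$ with a subgroup of $G'$, called its image
(see \cite[VIA.3.2, VIA.5.4, VIB.11.17]{SGA3}).

\item[(b)] If an algebraic group acts on a variety, then the
stabilizer of a closed subscheme is a subgroup
(see \cite[II.1.3.6]{DG70}).

\item[(c)] We have $\cO(Z \times Z') = \cO(Z) \otimes \cO(Z')$ for
separated schemes of finite type. Hence, for an algebraic group $G$
acting on itself by translation, $\cO(G)$ is a union of
finite-dimensional $G$-modules (see \cite[2.3.3, 2.3.4]{Br17}).

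\item[(d)] Let $Z$ be a variety, and $\cF$ a vector bundle on
$Z \times X$ such that $\dim H^0(X,\cF_z)$ is independent of
$z \in Z(k)$. Then $(p_1)_* \cF$ is locally free and its formation
commutes with every base change. (Indeed, by
\cite[Sec.~5]{Mum70}, this direct image is computed locally on $Z$,
and after any base change, as the kernel of one matrix. That matrix
has constant rank, and $Z$ is reduced.)
\end{itemize}

A \emph{$\bP^{n-1}$-bundle} is a morphism $f : P \to X$ which is
\'etale-locally a product with fiber $\bP^{n-1}$. It has an
associated $\PGL_n$-torsor $Y$. The actions of $\PGL_n$ by
conjugation on the matrix algebra $\M_n$ and on $\fpgl_n$ define the
\emph{Azumaya algebra} $\cA$ and the \emph{adjoint bundle} $\ad(P)$.
Both $\bP^{n-1}$ and $\M_n$ have automorphism functor $\PGL_n$.
So, over any base, isomorphisms of $\bP^{n-1}$-bundles are the same
as isomorphisms of their Azumaya algebras
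(see \cite[Secs.~5, 8]{Gr68}).

A \emph{sub-bundle} of $P$ is a closed subscheme given
\'etale-locally by a vector sub-bundle of $\cO^n$.
A \emph{decomposition} of $P$ is a pair of disjoint sub-bundles with
fibers $\bP^{n_1 - 1}$ and $\bP^{n_2 - 1}$, where $n_1 + n_2 = n$.
The bundle $P$ is \emph{homogeneous} if $T_x^* P \cong P$ for all
$x \in X(k)$, that is, if every translation lifts to an automorphism
of $P$. A sub-bundle is \emph{homogeneous} if these lifts can be
chosen to preserve it.

Finally, consider an exact sequence of algebraic groups
\begin{equation}\label{eqn:ext}
1 \longrightarrow H \longrightarrow G
\stackrel{\gamma}{\longrightarrow} X \longrightarrow 1.
\end{equation}
Let $Z$ be a scheme over $X$, with fiber $Z_0$ at the origin, and
suppose that $G$ acts on $Z$ compatibly with its action on $X$ by
translations. The map
\[
G \times Z_0 \longrightarrow G \times_X Z, \quad
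(g,z) \longmapsto (g, gz)
\]
has inverse $(g,z) \mapsto (g, g^{-1}z)$. So the action map
$G \times Z_0 \to Z$ is a base change of $\gamma$, and hence an
$H$-torsor for the action $h \cdot (g,z) = (gh^{-1},hz)$. That is,
\begin{equation}\label{eqn:ind}
Z = G \times^H Z_0.
\end{equation}

\subsection{Lifts of translations}
\label{subsec:lifts}

Let $P$ be a $\bP^{n-1}$-bundle. For a scheme $S$, denote by $A(S)$
the group of pairs $(x,\varphi)$, where $x \in X(S)$ and $\varphi$
is an automorphism of $S \times P$ lying over the translation $T_x$
of $S \times X$. The homomorphism $q : A \to X$,
$(x,\varphi) \mapsto x$ has kernel $\Aut_X(P)$, the functor of bundle
automorphisms.

\begin{lemma}\label{lem:lifts}
If $P$ is homogeneous, then $A$ is an algebraic group, and $q$ is
surjective with affine kernel.
\end{lemma}

\begin{proof}
For a vector bundle $\cE$ on $X$, let $F(\cE)$ be the functor of
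pairs $(x,\alpha)$, where $x \in X(S)$ and
$\alpha : \cE_S \to T_x^* \cA_S$ is a linear map of vector bundles on
$S \times X$. By homogeneity, $\dim \Hom(\cE, T_x^* \cA)$ is
independent of $x \in X(k)$. Thus (d) applies to
$\cF = p_2^* \cE^{\vee} \otimes m^* \cA$, where
$m : X \times X \to X$ is the addition. It shows that $F(\cE)$ is
represented by the total space of the vector bundle $(p_1)_* \cF$.

Now $A$ is the subfunctor of $F(\cA)$ where $\alpha$ is an
isomorphism of algebras. It suffices to require that $\alpha$ be
unital and multiplicative: it is then bijective on geometric fibers,
since matrix algebras are simple. So $A$ is the preimage of the zero
section under the morphism
\[
F(\cA) \longrightarrow F(\cO_X \oplus \cA^{\otimes 2}), \quad
\alpha \longmapsto
\big( \alpha(1) - 1, \;
a \otimes b \mapsto \alpha(ab) - \alpha(a) \alpha(b) \big).
\]
Hence $A$ is a closed subscheme of a vector bundle over $X$. In
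particular, $q$ is affine and of finite type. It is surjective by
homogeneity.
\end{proof}

We say that a subgroup $B \subset A$ is \emph{transitive} if
$q(B) = X$. As $X$ is reduced, this can be checked on $k$-points,
and it implies that $B \to X$ is faithfully flat, by (a).

\begin{proposition}\label{prop:min}
Let $q : A \to X$ be a surjective homomorphism of algebraic groups
with affine kernel $C$. Then $A$ has a unique anti-affine transitive
subgroup $G$. This subgroup is smooth, connected and central, and it
lies in every transitive subgroup.
\end{proposition}

\begin{proof}
Since $A$ is noetherian, it has a minimal transitive subgroup $G$.
Finitely many translates of the closed subgroup $q(G^0_{\red})$ cover
the irreducible variety $X$. So $G^0_{\red}$ is transitive, and
$G = G^0_{\red}$ is smooth and connected.

Let $N$ be the kernel of a finite-dimensional representation of $G$.
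Then $G/N$ is affine, and hence so is its quotient $X/q(N)$. The
latter is also an abelian variety, and is therefore trivial. So $N$
is transitive, and $N = G$. By (c), it follows that every regular
function on $G$ is invariant under translation. Thus $\cO(G) = k$.

It remains to show that \emph{any anti-affine subgroup $G' \subset A$
is central and lies in any transitive subgroup $B$}. Indeed, the case
$G' = G$ gives the remaining properties of $G$, and the case $B = G$
gives uniqueness, by minimality.

As $X$ is commutative, the commutator map $G' \times A \to A$ takes
values in the affine scheme $C$. Since $\cO(G' \times A) = \cO(A)$
by (c), this map factors through the projection to $A$. It is trivial
on $\{ 1 \} \times A$, and hence everywhere. So $G'$ is central.

Therefore the multiplication $G' \times B \to A$ is a homomorphism,
and $B$ is normal in its image $D$. Since $B \to X$ is faithfully
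flat, every point of $D$ is fppf-locally the product of a point of
$C \cap D$ and a point of $B$. So $D/B$ is a quotient of $C \cap D$,
and hence is affine. The homomorphism $G' \to D/B$ must then be
trivial, which means that $G' \subset B$.
\end{proof}

\subsection{The structure theorem}
\label{subsec:thm}

We can now prove \cite[Thm.~2.1]{Br13}. There is no restriction on
$n$ or $p$.

\begin{theorem}\label{thm:str}
{\rm (i)} A $\bP^{n-1}$-bundle $P$ over $X$ is homogeneous if and only
if $P \cong G \times^H \bP^{n-1}$ for an extension (\ref{eqn:ext})
with $G$ anti-affine, and a faithful homomorphism
$\rho : H \to \PGL_n$.

In that case, $P$ determines the extension up to isomorphism and
$\rho$ up to conjugacy. The group $G$ is smooth, connected and
commutative, so that $H$ is commutative. The torsor and the Azumaya
algebra of $P$ are
\[
Y \cong G \times^H \PGL_n, \qquad
\cA \cong (\gamma_*(\cO_G) \otimes \M_n)^H,
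\]
the latter as an algebra over $\gamma_*(\cO_G)^H \cong \cO_X$.

\smallskip

\noindent
{\rm (ii)} For such a bundle, the group scheme $\Aut_X(P)$ is
isomorphic to the centralizer $\PGL_n^H$, and
$H^0(X,\ad(P)) = \fpgl_n^H$.

\smallskip

\noindent
{\rm (iii)} A sub-bundle of $P$ is homogeneous if and only if it
equals $G \times^H \Lambda$ for an $H$-stable linear subspace
$\Lambda \subset \bP^{n-1}$.

\smallskip

\noindent
{\rm (iv)} Both members of any decomposition of $P$ are homogeneous
sub-bundles.
\end{theorem}

\begin{proof}
(i) Let $P$ be homogeneous. Lemma \ref{lem:lifts} and Proposition
\ref{prop:min} give a smooth, connected, central, anti-affine
subgroup $G \subset A$, and an extension (\ref{eqn:ext}) with
$\gamma = q\vert_G$. Identify the fiber $P_0$ with $\bP^{n-1}$, and
let $\rho$ be the action of $H$ on it. Then
$P = G \times^H \bP^{n-1}$ by (\ref{eqn:ind}). The kernel of $\rho$
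acts trivially on $P_0$ and commutes with $G$. So it acts trivially
on $P$, and $\rho$ is faithful.

Conversely, let $P = G' \times^{H'} \bP^{n-1}$ for an anti-affine
extension $G'$ of $X$ by $H'$ and a faithful homomorphism $\rho'$.
The action of $G'$ on $P$ lifts all translations. So $P$ is
homogeneous, and we get a homomorphism $G' \to A$ over $X$. Its
kernel lies in $H'$ and acts trivially on $P_0$, hence is trivial.
Thus $G'$ is identified with an anti-affine transitive subgroup of
$A$, which is $G$ by Proposition \ref{prop:min}. Then $\rho$ and
$\rho'$ describe the same action on $P_0$ through two identifications
with $\bP^{n-1}$, so they are conjugate.

The action of $G$ on $P$ induces actions on $Y$, $\cA$ and $\ad(P)$.
By (\ref{eqn:ind}), these bundles are $G \times^H \PGL_n$,
$G \times^H \M_n$ and $G \times^H \fpgl_n$. By descent, for any
finite-dimensional $H$-module $M$, the sheaf of sections of
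$G \times^H M$ is $(\gamma_*(\cO_G) \otimes M)^H$. Taking $M = \M_n$
and $M = k$ completes the proof of (i). Since $\cO(G) = k$, we also
obtain
\begin{equation}\label{eqn:sec}
H^0(X, G \times^H M) = M^H.
\end{equation}

(ii) As $G$ is central in $A$, every $c \in \Aut_X(P)(S)$ commutes
with $G$. So its restriction $u$ to $S \times P_0$ lies in
$\PGL_n^H(S)$, and determines $c$ by (\ref{eqn:ind}). Conversely, for
any $u \in \PGL_n^H(S)$, the automorphism $\id_G \times u$ commutes
with $H$. It therefore descends to an element of $\Aut_X(P)(S)$ with
restriction $u$. This proves the first assertion, and the second one
is (\ref{eqn:sec}) for $M = \fpgl_n$.

(iii) The stabilizer in $A$ of a homogeneous sub-bundle is a subgroup
by (b). It is transitive, and hence contains $G$. So (\ref{eqn:ind})
applies to this sub-bundle. Conversely, $G \times^H \Lambda$ is a
$G$-stable sub-bundle, and hence is homogeneous.

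(iv) \'Etale-locally, a decomposition $(P_1,P_2)$ is a splitting
$\cO^n = \cE_1 \oplus \cE_2$. A change of trivialization conjugates
the projector onto $\cE_1$ along $\cE_2$, so these projectors glue to
a global section of $\cA$. By (\ref{eqn:sec}), the pull-back of this
section to $G$ is a constant idempotent $\pi \in \M_n^H$. Hence
$P_1 = G \times^H \bP({\rm im}\, \pi)$ and
$P_2 = G \times^H \bP(\ker \pi)$ are homogeneous.
\end{proof}

\begin{remark}\label{rem:sub}
A sub-bundle is homogeneous in our sense exactly when the
corresponding reduction of $Y$ to a parabolic subgroup is a
homogeneous torsor. This is how the term is used in the proof of
\cite[Thm.~2.1]{Br13}. Homogeneity as an abstract bundle would not
suffice in (iii), as shown by the graph of a non-constant morphism
$X \to \bP^{n-1}$ inside the trivial bundle.
\end{remark}

\section{Irreducible bundles and projectivizations}
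\label{sec:irr}

In this section, we assume that $p$ does not divide $n$. We write a
homogeneous bundle as $P = G \times^H \bP(V)$ by Theorem
\ref{thm:str}, where $V = k^n$.

\subsection{Heisenberg groups}
\label{subsec:heis}

Let $\tH \subset \GL(V)$ be the preimage of $H$. Commutators in $\tH$
define an alternating bilinear pairing $e : H \times H \to \bG_m$.
They have determinant $1$, so $e$ takes values in the \'etale group
$\mu_n$, and is constant on the connected components of $H \times H$.
Hence its radical $H^{\perp}$ contains $H^0$. The quotient
$\oH := H/H^{\perp}$ is thus a constant finite group, killed by $n$,
on which $e$ is non-degenerate.

Any finite commutative group of order prime to $p$ with a
non-degenerate alternating pairing has the form $K \times \wK$, where
$\wK = \Hom(K,k^*)$ and
\[
e((x,\chi),(x',\chi')) = \chi'(x) \, \chi(x')^{-1}
\]
(see \cite[Sec.~1]{Mum66}). This is the commutator pairing of the
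\emph{standard} projective representation of $K \times \wK$ in
$\cO(K)$, given by
$((x,\chi) \cdot \phi)(y) = \chi(y) \, \phi(x + y)$. These operators
and the scalars form the \emph{Heisenberg group} of $K$. We write
$\oH = K \times \wK$ and put $d := \#(K)$. Then $\oH$ has order $d^2$
and is killed by $d$, and $d$ is prime to $p$.

\begin{lemma}\label{lem:min}
If $W$ is a simple $\tH$-submodule of $V$, then $H^{\perp}$ acts
trivially on $\bP(W)$, and $\dim(W) = d$.
\end{lemma}

\begin{proof}
The preimage of $H^{\perp}$ is central in $\tH$. Being commutative,
it has an eigenvector in $W$. The corresponding eigenspace is a
submodule, and hence equals $W$. So $H$ acts on $\bP(W)$ through
$\oH$. Choose lifts $u_h \in \GL(W)$ of the elements $h \in \oH$.
As $u_g u_h u_g^{-1} = e(g,h) \, u_h$, the $u_h$ are eigenvectors of
$\oH$ with distinct characters, and are linearly independent. Their
span is an algebra acting irreducibly on $W$, so it is $\End(W)$ by
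Burnside's theorem. Thus $\dim(W)^2 = d^2$.
\end{proof}

The bundle $P$ is called \emph{irreducible} if the $\tH$-module $V$
is simple. We recover \cite[Prop.~3.1 (i)]{Br13}:

\begin{proposition}\label{prop:irr}
A homogeneous $\bP^{n-1}$-bundle is irreducible if and only if $\tH$
is a Heisenberg group in its standard representation. The isomorphism
classes of these bundles correspond bijectively to the subgroups of
order $n^2$ of $\wX$, equipped with a non-degenerate alternating
pairing.
\end{proposition}

\begin{proof}
The standard representation is irreducible by Lemma \ref{lem:min}.
Conversely, let $V$ be simple. The lemma shows that $H^{\perp}$ is
trivial, so $H = K \times \wK$ with $\#(K) = n$. The projective
representations of $H$ in $V$ and $\cO(K)$ have the same pairing.
Hence $H$ acts projectively on $\Hom(V,\cO(K))$ by commuting
operators, and these have a common eigenvector $u$. The kernel of $u$
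is $\tH$-stable. So $u$ is an isomorphism, and it conjugates $\rho$
to the standard representation.

By Theorem \ref{thm:str}, the irreducible bundles are thus classified
by the isogenies of abelian varieties $G \to X$ of degree $n^2$,
together with a non-degenerate alternating pairing on the kernel $H$.
By duality (see \cite[Sec.~15]{Mum70}), such isogenies correspond to
the subgroups $\Hom(H,\bG_m) \subset \wX$ of order $n^2$. The pairing
identifies $H$ with $\Hom(H,\bG_m)$, and so may be given on either
group.
\end{proof}

\subsection{Bundles arising from vector bundles}
\label{subsec:vec}

We return to an arbitrary homogeneous bundle $P$. The isogeny
$G/H^{\perp} \to X$ has kernel $\oH$, which is killed by $d$. So the
multiplication by $d$ in $X$ factors as
$X \to G/H^{\perp} \to X$. This yields a surjection $X_d \to \oH$,
and we denote by $e_P$ the pull-back of $e$ to $X_d$.

For a line bundle $M$ on $X$, let $K(M)$ be the group of those
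$x \in X(k)$ such that $T_x^* M \cong M$. The linear lifts to $M$ of
these translations form a central extension of $K(M)$ by $k^*$, with
commutator pairing $e^M$. By \cite[Sec.~23, Thm.~3]{Mum70}, we have
$X_d \subset K(M)$ if and only if $M \cong L^{\otimes d}$ for some
line bundle $L$. The following result is \cite[Thm.~3.11]{Br13}.

\begin{theorem}\label{thm:obs}
The bundle $P$ is the projectivization of a vector bundle if and only
if there is a line bundle $L$ on $X$ such that
$e_P = e^{L^{\otimes d}}\vert_{X_d}$.
\end{theorem}

\begin{proof}
Say that a line bundle on a projective bundle has \emph{degree one}
if it restricts to $\cO(1)$ on the fibers. By taking direct images,
one sees that the projectivizations are exactly the projective
bundles which carry such a line bundle.

Choose $W$ as in Lemma \ref{lem:min}, and put
\[
Q := G \times^H \bP(W) \cong X \times^{X_d} \bP(W).
\]
The group $\tH$ acts on the line bundle $\cO(1) \boxtimes \cO(-1)$
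over $\bP(V) \times \bP(W)$, and the scalars act trivially. So this
line bundle induces a line bundle $N$ on $P \times_X Q$. If $R$ has
degree one on $Q$, then $N \otimes p_2^* R$ is trivial on the fibers
of the projective bundle $P \times_X Q \to P$. It is therefore pulled
back from a line bundle on $P$, which has degree one. The same
argument with $N^{-1}$ goes from $P$ to $Q$. Thus we may replace $P$
with $Q$.

A line bundle of degree one on $Q$ is the same as a line bundle
$M \boxtimes \cO(1)$ on $X \times \bP(W)$ with an
$X_d$-linearization. All elements of $X_d$ lift to
$M \boxtimes \cO(1)$ if and only if $X_d \subset K(M)$, that is,
$M \cong L^{\otimes d}$ for some $L$. The lifts then form a central
extension of $X_d$ by $k^*$ with commutator pairing $e^M e_P^{-1}$,
and a linearization is a splitting of this extension. Since $k^*$ is
divisible, a splitting exists if and only if the extension is
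commutative, that is, $e^M = e_P$ on $X_d$.
\end{proof}

\end{document}
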